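# Interpolants in Modal Logics Can Have Any Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ten Cate, Kuijer and Wolter asked whether, in every (quasi-)normal modal logic, interpolation either reduces in polynomial time to propositional interpolation or requires exponential size. We answer this question by determining which sizes can occur. First, every Kripke complete normal modal logic has a conservative extension, by two modal operators and finitely many axioms, in which uniform interpolants exist, have linear dag-size, and are computable in polynomial time. This needs no complexity-theoretic assumption. Second, up to polynomials, every computable non-decreasing function is the size of Craig and uniform interpolants in some quasi-normal unimodal logic and in some finitely axiomatisable normal bimodal logic. For normal unimodal logics, the only restriction is the propositional lower bound. Finally, the proposed dichotomy is false for quasi-normal logics and for normal bimodal logics. For normal unimodal logics it is equivalent to an exponential lower bound on propositional interpolants.

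## 1 Overview

Interpolation theorems assert that certain formulas exist. In applications it also matters how large these formulas are. For a logic $L$, let $C_L(n)$ be the worst-case size of a smallest Craig interpolant for formulas of size at most $n$. Let $U_L(n)$ be the corresponding function for strongest implicates, which are the uniform interpolants if $L$ has the uniform interpolation property (UIP). Size always means dag-size. For non-decreasing functions we write

$$f\preceq g\quad\text{if, for some } d\ge1,\quad f(n)\le (n+g(n^d))^d \text{ for all large } n,$$

and $f\asymp g$ if $f\preceq g\preceq f$. We call $g$ *exponential* if $2^n\preceq g$, that is, if $g(n)\ge 2^{n^\delta}$ for some $\delta>0$ and all large $n$.

These functions are unknown even for classical propositional logic PL: the function $U_{\rm PL}$ is polynomially bounded iff $\mathrm{NP}\subseteq\mathrm{P/poly}$. Ten Cate, Kuijer and Wolter [5] therefore measured modal logics against PL. They gave polynomial-time reductions to propositional interpolation for tabular logics and for $\mathrm{Alt}_1$, and exponential lower bounds for all non-tabular normal logics comparable with S4 or GL. Their main open problem is whether the following hold for all (quasi-)normal logics $L$.

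- **(D$_U$)** Computing strongest implicates in $L$ reduces in polynomial time to propositional uniform interpolation, or $U_L$ is exponential.
- **(D$_C$)** If $L$ has the Craig interpolation property (CIP), then Craig interpolation in $L$ reduces in polynomial time to propositional Craig interpolation, or $C_L$ is exponential.

All earlier bounds known to us fit this pattern. In particular, we know of no consistent modal logic for which a subexponential upper bound had been proved.

**First contribution (uniform interpolants of linear size).** Logics with small interpolants exist, and every Kripke complete logic is a fragment of one.

**Theorem 1.1.** *Let $L$ be a Kripke complete normal modal logic. There is a finite set $\Delta$ of formulas, in the language of $L$ extended by two new modal operators, such that*

1. *the normal logic $L\oplus\Delta$ is a conservative extension of $L$;*
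2. *$L\oplus\Delta$ has UIP, with uniform interpolants of linear size that are computable in polynomial time.*

*The set $\Delta$ and the algorithm depend only on the language of $L$.*

The logic $L$ need not have CIP. For $L=\mathrm{PL}$ we obtain a consistent, finitely axiomatisable normal bimodal logic with linear-size interpolants. The theorem is sharp in two respects. One new operator does not suffice unless $\mathrm{NP}\subseteq\mathrm{P/poly}$ (Lemma 3.1), and Kripke completeness cannot be dropped (Example 4.4).

The proof builds frames that contain many copies of themselves, each with a definable set of worlds. A propositional quantifier then becomes a modal step into one of the copies.

**Second contribution (every size occurs).**

**Theorem 1.2.** *Let $f:\mathbb N\to\mathbb N$ be computable and non-decreasing.*

1. *There is a decidable, finitely axiomatisable normal unimodal logic $L$ with UIP such that $C_L\asymp f+C_{\rm PL}$ and $U_L\asymp f+U_{\rm PL}$.*
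2. *There is a consistent, finitely axiomatisable normal bimodal logic $L$ with UIP such that $C_L\asymp U_L\asymp f$. There is also a consistent quasi-normal unimodal logic with UIP and these bounds.*

For example, there are logics whose optimal interpolant size is $n^{\Theta(\log n)}$. Every consistent normal unimodal logic satisfies $U_{\rm PL}\preceq U_L$. By Part 1 this is the only restriction on computable size functions, and the same holds for Craig interpolants. The quasi-normal logics in Part 2 arise from finitely axiomatisable normal logics by adding one variable-free axiom.

**Third contribution (the dichotomy problem).**

**Theorem 1.3.**

1. *Both (D$_U$) and (D$_C$) fail for quasi-normal unimodal logics, and for finitely axiomatisable normal bimodal logics. Each of these classes contains a logic with UIP and polynomial-size uniform interpolants in which no primitive recursive function computes Craig interpolants or strongest implicates.*
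2. *(D$_U$) holds for all normal unimodal logics iff $U_{\rm PL}$ is exponential. (D$_C$) holds for all normal unimodal logics iff $C_{\rm PL}$ is exponential.*
3. *The equivalences in Part 2 remain true if one considers only decidable, finitely axiomatisable logics with UIP. They also remain true, with or without this restriction, if reducibility is weakened to $U_L\preceq U_{\rm PL}$ and $C_L\preceq C_{\rm PL}$, respectively.*

Part 2 is an equivalence with an open problem in circuit complexity, which we do not resolve. It shows that a dichotomy for normal unimodal logics can hold only because *every* consistent logic is on its exponential side. A proof of either dichotomy would give exponential circuit lower bounds for SAT.

Sections 2 and 3 fix notation and discuss related work. Section 4 constructs linear-size interpolants, and Section 5 enlarges them by a prescribed amount. Both use many modalities, whose number is reduced in Section 6. Section 7 derives the three theorems. Two technical proofs are in the appendix.

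## 2 Preliminaries

We use standard notions from [2, 6]. A modal language has a finite, possibly empty, set of *modalities*. Formulas are built from variables by $\top,\neg,\wedge$ and a diamond $\langle a\rangle$ for each modality $a$, with $[a]=\neg\langle a\rangle\neg$. The set of variables of $\varphi$ is $\mathrm{sig}(\varphi)$. The *size* $|\varphi|$ is the number of its distinct subformulas, and so bounds its modal depth. We write $\varphi[\theta/p]$ for the result of substituting $\theta$ for $p$.

A *quasi-normal logic* contains the set K of formulas valid in all Kripke frames and is closed under modus ponens and substitution. It is *normal* if it is also closed under necessitation for every modality. The least normal logic containing $L$ and $\Gamma$, in their joint language, is $L\oplus\Gamma$. An extension of $L$ is *conservative* if it has no new theorems in the language of $L$. We regard PL as a normal logic without modalities.

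For a word $w=a_1\cdots a_n$ of modalities, let $\langle w\rangle=\langle a_1\rangle\cdots\langle a_n\rangle$. The empty word is $\varepsilon$. We use three abbreviations for formulas:

- $u\sqsubseteq v$ stands for $\langle u\rangle p\to\langle v\rangle p$;
- $u\equiv v$ stands for $\langle u\rangle p\leftrightarrow\langle v\rangle p$;
- "$a$ is a function" stands for $\langle a\rangle p\leftrightarrow[a]p$.

They express inclusion and equality of composite relations, and total functionality. By Sahlqvist's theorem, if a normal logic contains such a formula, then its canonical frame has the corresponding property. If $a$ is a function, then $\langle a\rangle$ provably commutes with the Boolean connectives.

## 3 Main Notions

A *Craig interpolant* for $\varphi\to\psi\in L$ is a formula $\chi$ with $\mathrm{sig}(\chi)\subseteq\mathrm{sig}(\varphi)\cap\mathrm{sig}(\psi)$ such that $\varphi\to\chi$ and $\chi\to\psi$ are in $L$.

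Let $\sigma$ be a set of variables. A *uniform $\sigma$-interpolant* of $\varphi$ is a formula $\chi$ with $\mathrm{sig}(\chi)\subseteq\sigma\cap\mathrm{sig}(\varphi)$ such that

- $\varphi\to\chi\in L$, and
- $\chi\to\psi\in L$ whenever $\varphi\to\psi\in L$ and $\mathrm{sig}(\varphi)\cap\mathrm{sig}(\psi)\subseteq\sigma$.

For $\sigma\subseteq\mathrm{sig}(\varphi)$, a *strongest $\sigma$-implicate* is defined in the same way, with the second condition restricted to $\mathrm{sig}(\psi)\subseteq\sigma$. The maxima defining $C_L$ and $U_L$ range over the instances that have a solution. If $L$ has UIP, then strongest implicates are uniform interpolants, and $C_L\le U_L$.

A *reduction* to propositional interpolation consists, as in [5], of two polynomial-time maps. The first turns an instance into a propositional instance. The second turns any solution of the latter into a solution of the original instance, which we also allow it to read. Propositional interpolants can be found by exhaustive search. Hence a reduction yields a primitive recursive function that solves every solvable instance.

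**Lemma 3.1.** *If $L$ is a consistent normal unimodal logic, then $C_{\rm PL}\preceq C_L$ and $U_{\rm PL}\preceq U_L$.*

*Proof.* By Makinson's theorem [11], $L$ is valid in a one-world frame. So replacing every $\Diamond\theta$ by $\theta$, or every $\Diamond\theta$ by $\bot$, maps $L$ into PL. This map increases size by at most a constant, and it turns solutions in $L$ of propositional instances into propositional solutions. Such solutions in $L$ exist: take the disjunction of all formulas obtained from $\varphi$ by substituting $\top$ or $\bot$ for the variables to be forgotten. ∎

We next discuss related work. The connection between propositional interpolants and circuits goes back to Mundici [14]. A propositional uniform interpolant is a circuit for $\exists\vec q\,\varphi$. By the Cook–Levin theorem, $U_{\rm PL}$ is therefore $\asymp$-equivalent to the circuit size of SAT on inputs of length at most $n$. Doubly and triply exponential interpolants occur in hybrid logics [9].

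Work on restoring interpolation by enlarging the language typically adds binders or quantifiers [1, 4]. With propositional quantifiers, short uniform interpolants exist trivially. Theorem 1.1 uses only normal unary operators and keeps closure under substitution. A related phenomenon is known for first-order structures, where Hemmerling [8] and Prunescu [15] constructed structures with fast elimination of individual quantifiers. Representing sets by worlds is in the spirit of Thomason's reduction of second-order logic to modal logic [18].

Our proofs borrow several devices. The axiom system of Section 4 is kept finite by the conjugation trick behind the finite presentation of Thompson's group $F$ [3]. Section 5 combines the familiar modal encoding of counter machines [6, Chapter 16] with translations by indexed variables as in [5]. Section 6 is a variant of the simulation of Thomason [17] and Kracht and Wolter [10].

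## 4 Constructing Uniform Interpolants of Linear Size

In the intended frames, a world carries a numerical *level* and a stack whose entries may code sets of worlds. Write $x\cdot s$ for the world $x$ with $s$ pushed onto its stack. For fixed $s$, the worlds $x\cdot s$ form a copy of the whole frame, in which a variable-free formula $\mathsf{In}$ defines the set coded by $s$. To express $\exists q\,\varphi$, we push some $s$ and evaluate $\varphi$ in the copy, reading $\mathsf{In}$ for $q$.

There are two obstacles. By Cantor's theorem, the successors of a world cannot code all sets of its successors. We therefore offer codes only for the subsets of a ball whose radius grows with the level. Also, $\varphi$ may contain the new modalities, so these need counterparts in the copies, in the copies of copies, and so on. Pairing stack entries lets finitely many modalities define all of them.

### 4.1 The Axioms

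Let $L$ be a normal logic. The *stationary* modalities are those of $L$ together with the new modalities $\mathsf{up},\mathsf{down},e_0,e_1,\bar e_0,\bar e_1$. We also add the *stack* modalities

$$\mathsf{ball},\ \mathsf{push},\ \mathsf{pop},\ \mathsf{pair},\ \mathsf{split},\ \mathsf{in},$$

and a primed modality $a'$ for each stack modality $a$. Put $\mathsf{In}=\langle\mathsf{in}\rangle\top$. For stationary $b$ and stack modalities $a$, define the *lifts*

$$b^\uparrow=b,\qquad a^\uparrow=a',\qquad (a')^\uparrow=\mathsf{pair}\;a'\;\mathsf{split}.$$

Words are lifted letter by letter. The lift $\alpha^\uparrow$ of a formula replaces each $\langle g\rangle$ by $\langle g^\uparrow\rangle$. Let $\Gamma_0$ consist of the following formulas, where $g$ ranges over all modalities and $i\in\{0,1\}$.

- **(A1)** $\mathsf{up},\mathsf{pop},\mathsf{pair},\mathsf{split}$ are functions; $\ \mathsf{pair}\,\mathsf{split}\equiv\varepsilon$; $\ \mathsf{split}\,\mathsf{pair}\equiv\varepsilon$; $\ \mathsf{up}\,\mathsf{down}\equiv\varepsilon$; $\ \mathsf{down}\,\mathsf{up}\sqsubseteq\varepsilon$; $\ \mathsf{push}\,\mathsf{pop}\sqsubseteq\varepsilon$.
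- **(A2)** $g^\uparrow\,\mathsf{pop}\equiv\mathsf{pop}\;g$.
- **(A3)** $g^{\uparrow\uparrow}\equiv\mathsf{pair}\;g^\uparrow\,\mathsf{split}$.
- **(A4)** $\varepsilon\sqsubseteq\mathsf{ball}$; $\ \mathsf{ball}\sqsubseteq\mathsf{up}\,\mathsf{ball}$; $\ \mathsf{ball}\;g\sqsubseteq\mathsf{up}\,\mathsf{ball}$.
- **(A5)** $e_i\bar e_i\equiv\varepsilon$; $\ \neg\langle e_i\bar e_{1-i}\rangle\top$.
- **(A6)** $\langle\mathsf{push}\rangle[\mathsf{ball}'](\mathsf{In}\leftrightarrow\langle\mathsf{pop}\rangle q)$.

Let $\Gamma=\Gamma_0\cup\{\alpha^\uparrow\mid\alpha\in\Gamma_0\}$ and $L^+=L\oplus\Gamma$.

**Lemma 4.1.**

1. *If $\alpha\in L^+$, then $\alpha^\uparrow\in L^+$.*
2. *Substituting $\langle\mathsf{pop}\rangle p$ for every variable $p$ in $\alpha^\uparrow$ gives a formula that is $L^+$-equivalent to $\langle\mathsf{pop}\rangle\alpha$.*
3. *For every word $w$ of length at most $n$, the formula $w^\uparrow\sqsubseteq\mathsf{up}^n\,\mathsf{ball}'$ is in $L^+$.*

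*Proof.* (1) The set $\{\alpha\mid\alpha^\uparrow\in L^+\}$ is a normal logic, since composite modalities are normal and $(\alpha[\beta/p])^\uparrow=\alpha^\uparrow[\beta^\uparrow/p]$. It contains $L$ and $\Gamma_0$. It remains to show that $\alpha^{\uparrow\uparrow}\in L^+$ for $\alpha\in\Gamma_0$.

For any $\alpha$, obtain $\tilde\alpha$ from $\alpha^\uparrow$ by substituting $\langle\mathsf{split}\rangle p$ for every variable $p$. We show by induction that

$$\alpha^{\uparrow\uparrow}\leftrightarrow\langle\mathsf{pair}\rangle\tilde\alpha\in L^+.$$

Variables and Boolean connectives are handled by (A1). By (A3) and the induction hypothesis, $\langle g^{\uparrow\uparrow}\rangle\beta^{\uparrow\uparrow}$ is equivalent to $\langle\mathsf{pair}\;g^\uparrow\,\mathsf{split}\,\mathsf{pair}\rangle\tilde\beta$, and hence to $\langle\mathsf{pair}\rangle\langle g^\uparrow\rangle\tilde\beta$. This completes the induction. For $\alpha\in\Gamma_0$, the formula $\tilde\alpha$ is a substitution instance of an axiom. As $\mathsf{pair}$ is a function, necessitation gives $\alpha^{\uparrow\uparrow}\in L^+$.

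(2) Use induction on $\alpha$. The Boolean cases hold because $\mathsf{pop}$ is a function, and the modal case is (A2).

(3) Induction on $n$ using (A4) gives $w\sqsubseteq\mathsf{up}^n\,\mathsf{ball}$. Now apply (1). ∎

### 4.2 Eliminating Variables

**Proposition 4.2.** *For every normal logic $L$, the logic $L^+$ has uniform interpolants of linear size. They are computed by a polynomial-time algorithm that depends only on the language.*

*Proof.* Let $q_0,\dots,q_{m-1}$ be the variables of $\varphi$ outside $\sigma$, and let $q$ be fresh. Obtain $\varphi_1$ from $\varphi$ by substituting $\langle e_0e_1^i\rangle q$ for each $q_i$. These formulas share their subformulas, so $|\varphi_1|=O(|\varphi|)$. Let $n$ be the modal depth of $\varphi_1$.

For any $\alpha$, obtain $\alpha^*$ from $\alpha^\uparrow$ by substituting $\mathsf{In}$ for $q$, and $\langle\mathsf{pop}\rangle p$ for every other variable $p$. We claim that

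$$\chi=\langle\mathsf{up}^n\,\mathsf{push}\,\mathsf{down}^n\rangle\,\varphi_1^*$$

is a uniform $\sigma$-interpolant of $\varphi$. It has the right variables and size $O(|\varphi|)$, and it is computable in polynomial time.

*Step 1: $\chi$ implies the relevant consequences of $\varphi$.* Let $\varphi\to\psi\in L^+$, where no $q_i$ occurs in $\psi$. As $\chi$ does not depend on the choice of $q$, we may assume that $q$ does not occur in $\psi$. By substitution, $\varphi_1\to\psi\in L^+$. By Lemma 4.1(1), $\varphi_1^*\to\psi^*\in L^+$, and by Lemma 4.1(2), $\psi^*$ is equivalent to $\langle\mathsf{pop}\rangle\psi$. By (A2) and (A1),

$$\mathsf{up}^n\,\mathsf{push}\,\mathsf{down}^n\,\mathsf{pop}\ \equiv\ \mathsf{up}^n\,\mathsf{push}\,\mathsf{pop}\,\mathsf{down}^n\ \sqsubseteq\ \varepsilon .$$

Hence $\chi\to\psi\in L^+$.

*Step 2: $\varphi_1\to\chi\in L^+$.* We work in the canonical model of $L^+$. Let $x\models\varphi_1$, let $x'=\mathsf{up}^n(x)$, and let $\eta$ be $\mathsf{In}\leftrightarrow\langle\mathsf{pop}\rangle q$. By (A6), $x'$ has a $\mathsf{push}$-successor $y'$ with $y'\models[\mathsf{ball}']\eta$.

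By (A1), $\mathsf{pop}(y')=x'$, and $x$ is a $\mathsf{down}^n$-successor of $x'$. So by (A2), $y'$ has a $\mathsf{down}^n$-successor $y$ with $\mathsf{pop}(y)=x$. By (A1) again, $\mathsf{up}^n(y)=y'$. Lemma 4.1(3) now gives $y\models[w^\uparrow]\eta$ for all words $w$ of length at most $n$.

Since $\varphi_1$ has depth $n$, substituting $\mathsf{In}$ or $\langle\mathsf{pop}\rangle q$ for $q$ in $\varphi_1^\uparrow$ makes no difference at $y$. By Lemma 4.1(2), therefore, $y\models\varphi_1^*$ iff $y\models\langle\mathsf{pop}\rangle\varphi_1$. The latter holds, and so $x\models\chi$.

*Step 3: $\varphi\to\chi\in L^+$.* In Step 2, substitute $\bigvee_{j<m}\langle\bar e_1^{\,j}\bar e_0\rangle q_j$ for $q$. By (A5), $\langle e_0e_1^i\bar e_1^{\,j}\bar e_0\rangle q_j$ is equivalent to $q_i$ if $i=j$, and to $\bot$ otherwise. Thus $\varphi_1$ becomes equivalent to $\varphi$, while $\chi$ is unchanged. ∎

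### 4.3 Frames for the Axioms

**Proposition 4.3.** *For every frame $\mathfrak F$ for the language of $L$ there is a frame $\mathfrak F^+$ that validates $\Gamma$ and whose reduct to that language is a disjoint union of copies of $\mathfrak F$. Hence $L^+$ is conservative over $L$ if $L$ is Kripke complete.*

*If $\mathfrak F$ is finite, then $\mathfrak F^+$ can be chosen countable, with finite successor sets that are computable from the world.*

*Proof.* Let $W$ be the set of worlds of $\mathfrak F$. Put $\kappa_0=|W|+\aleph_0$, $\kappa_{j+1}=2^{\kappa_j}$ and $\kappa=\sup_j\kappa_j$. Call a set *small* if its cardinality is at most $\kappa$. Fix a set $S$ of cardinality $2^\kappa$ and a bijection $\pi:S\times S\to S$.

A *stack* is a sequence $(\dots,s_2,s_1)$ over $S$ in which all but finitely many entries equal a fixed element of $S$. Let $X$ be the set of all quadruples consisting of an element of $W$, a binary word, a level in $\mathbb N$, and a stack. Then $(x,s)\mapsto x\cdot s$ is a bijection from $X\times S$ to $X$. The set $X$ has $(2^\kappa)^\kappa=2^\kappa$ small subsets, so we can fix an injection $Y\mapsto\ulcorner Y\urcorner$ from them into $S$.

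For a relation $R$ on $X$, put

$$R^\uparrow=\{(x\cdot s,\;y\cdot s)\mid (x,y)\in R,\ s\in S\}.$$

We interpret the modalities on $X$ as follows.

- The modalities of $L$ act on the first coordinate as in $\mathfrak F$.
- $e_i$ appends $i$ to the binary word, and $\mathsf{up}$ adds 1 to the level. Their converses interpret $\bar e_i$ and $\mathsf{down}$.
- $\mathsf{pop}$ maps $x\cdot s$ to $x$.
- $\mathsf{pair}$ maps $x\cdot s\cdot t$ to $x\cdot\pi(s,t)$, and $\mathsf{split}$ is its inverse.
- $\mathsf{in}$ is the identity relation on $\{y\cdot\ulcorner Y\urcorner\mid Y\text{ small},\ y\in Y\}$.
- $R_{a'}=R_a^\uparrow$ for every stack modality $a$.

The relations for $\mathsf{ball}$ and $\mathsf{push}$ are defined by recursion on the level. Write $g(Y)$ for the set of $g$-successors of elements of $Y$. At level 0 let $\mathsf{ball}(x)=\{x\}$. For all $x$ let

$$\mathsf{push}(x)=\{x\cdot\ulcorner Y\urcorner\mid Y\subseteq\mathsf{ball}(x)\},\qquad \mathsf{ball}(\mathsf{up}(x))=\mathsf{ball}(x)\cup\bigcup_g g(\mathsf{ball}(x)),$$

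where $g$ ranges over all modalities.

To see that this is well defined, we show along the recursion that the ball of a world of level $j$ has at most $\kappa_j$ elements, all of level at most $j$. Assume this up to level $j$. Then $\mathsf{ball}$, $\mathsf{push}$ and their primed versions are defined on all worlds of level at most $j$. Each such world has at most $2^{\kappa_j}$ successors, all of level at most $j+1$. This gives the claim for $j+1$.

We now verify the axioms. (A1), (A4) and (A5) hold by construction. Every relation $R$ on $X$ satisfies

$$R^\uparrow;R_{\mathsf{pop}}=R_{\mathsf{pop}};R\qquad\text{and}\qquad R^{\uparrow\uparrow}=R_{\mathsf{pair}};R^\uparrow;R_{\mathsf{split}},$$

where the semicolon denotes composition. Stationary modalities ignore the stack, and lifting commutes with composition. It follows that $R_{w^\uparrow}=R_w^\uparrow$ for every word $w$. This yields (A2) and (A3).

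For (A6) at $x$ under a valuation $V$, push $s=\ulcorner V(q)\cap\mathsf{ball}(x)\urcorner$. The $\mathsf{ball}'$-successors of $x\cdot s$ are the worlds $y\cdot s$ with $y\in\mathsf{ball}(x)$, and such a world satisfies $\mathsf{In}$ iff $y\in V(q)$.

Finally, let $V_s(p)=\{y\mid y\cdot s\in V(p)\}$. Induction on $\alpha$ gives

$$V,\,x\cdot s\models\alpha^\uparrow\quad\text{iff}\quad V_s,\,x\models\alpha. \tag{1}$$

So lifts of valid formulas are valid, and $\mathfrak F^+$ validates $\Gamma$.

If $W$ is finite, read "finite" for "small", take $S=\mathbb N$, and use computable bijections for $\pi$ and $\ulcorner\cdot\urcorner$. The same recursion then produces finite, computable successor sets. ∎

**Example 4.4.** There is a consistent normal logic that has no consistent normal extension with CIP in any larger language. We combine Thomason's use of finite and cofinite sets [16] with the usual parity argument against interpolation in temporal logic (cf. [12]).

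On $\mathbb N$, let $\mathsf{prev}$ lead from $n+1$ to $n$, let $\mathsf{past}$ lead from $n$ to all $m\le n$, and let $\mathsf{all}$ be the universal relation. Let $L$ consist of the formulas that are true everywhere whenever the variables denote finite or cofinite sets. The formula

$$A(p)=[\mathsf{past}](p\leftrightarrow\neg\langle\mathsf{prev}\rangle p)$$

says that so far $p$ has held exactly at the even numbers. So $A(q)\wedge q\to(A(q')\to q')$ is in $L$.

Suppose that this implication has a Craig interpolant $\chi$ in a normal extension $L'$. Then $A(q)\to(q\leftrightarrow\chi)\in L'$. Substitute $\neg\langle\mathsf{prev}\rangle\chi$ for $q$. Since $[\mathsf{prev}]A(p)\to A(\neg\langle\mathsf{prev}\rangle p)$ is in $L$, we obtain

$$[\mathsf{prev}]A(\chi)\to(\chi\leftrightarrow\neg\langle\mathsf{prev}\rangle\chi)\in L',$$

and hence $[\mathsf{prev}]A(\chi)\to A(\chi)\in L'$. The logic $L$ contains the induction principle $[\mathsf{past}]([\mathsf{prev}]p\to p)\to p$, so $A(\chi)\in L'$. But $L$ also contains $\neg[\mathsf{all}]A(p)$. Thus $L'$ is inconsistent.

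## 5 Constructing Logics with Interpolants of Prescribed Size

Fix a consistent normal logic $B$ and a computable function $h:\mathbb N\to\mathbb N$, and put $\hat h(n)=\max_{i\le n}h(i)$. We define a logic $B^h$ in which two paths of length $n+1$ are forced to end in the same world if a certain world at distance $n+h(n)$ is marked. A short formula can use a variable to say that the paths end in different worlds. An interpolant that lacks this variable has to inspect the mark.

### 5.1 The Axioms

A *counter machine* has $k\ge2$ counters and finitely many states, including *start* and *halt*. Every state $s\ne\mathit{halt}$ has one instruction, of one of two forms.

- $\mathrm{inc}(i,s')$: increment counter $i$ and go to $s'$.
- $\mathrm{test}(i,s',s'')$: if counter $i$ is zero, go to $s'$; otherwise decrement it and go to $s''$.

A *configuration* is a pair $(y,s)$ with $y\in\mathbb N^k$. We write $\|y\|$ for the sum of the entries of $y$, and $\mathbf 1_i$ for the $i$th unit vector. Formulas can refer to arbitrary configurations, so we need a machine that behaves well on all of them. Machines that halt from every configuration go back to Davis [7]. The following version is proved in Appendix A.

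**Lemma 5.1.** *From a program for $h$ one can construct a counter machine such that:*

1. *started in $((n,0,\dots,0),\mathit{start})$, it halts with counters $(n,h(n),0,\dots,0)$;*
2. *started in any $(y,s)$, it halts with counters $y^*$ satisfying $\|y^*\|\le2\|y\|+3+\hat h(\|y\|+1)$.*

Fix such a machine. We add two kinds of modalities to the language of $B$. The *moves* are $a_1,\dots,a_k$ and $\ell_{s,j}$, for states $s$ and $j\in\{0,1,2\}$. The *flags* are $\mathsf{grid},\mathsf{mark},\mathsf{zero}_1,\dots,\mathsf{zero}_k$. For a flag $c$, we also write $c$ for the formula $\langle c\rangle\top$.

The normal logic $B^h$ extends $B$ by the following finitely many axioms. Here $b$ ranges over the modalities of $B$, $c$ over flags, and $d$ over moves.

- **(G1)** $\langle c\rangle p\leftrightarrow c\wedge p$; $\ c\to[b]c$; $\ \neg c\to[b]\neg c$; $\ d$ is a function; $\ db\equiv bd$.
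- **(G2)** $\neg\mathsf{grid}\to\neg c\wedge(d\equiv\varepsilon)$; $\ \mathsf{grid}\to\langle a_i\rangle\mathsf{grid}\wedge\langle\ell_{s,j}\rangle\neg\mathsf{grid}$.
- **(G3)** $\langle a_i\rangle\neg\mathsf{zero}_i$; and, for $i\ne i'$, $\ a_ia_{i'}\equiv a_{i'}a_i$ and $\mathsf{zero}_i\leftrightarrow\langle a_{i'}\rangle\mathsf{zero}_i$.
- **(G4)** If $s$ has instruction $\mathrm{inc}(i,s')$: $\ \ell_{s,j}\equiv a_i\ell_{s',j}$. If $s$ has instruction $\mathrm{test}(i,s',s'')$: $\ \mathsf{zero}_i\to(\ell_{s,j}\equiv\ell_{s',j})$ and $a_i\ell_{s,j}\equiv\ell_{s'',j}$.
- **(G5)** $\mathsf{mark}\to(\ell_{\mathit{halt},0}\equiv\ell_{\mathit{halt},1})$; $\ \neg\mathsf{mark}\to(\ell_{\mathit{halt},0}\equiv\ell_{\mathit{halt},2})$.

Put $a^y=a_1^{y_1}\cdots a_k^{y_k}$. The three paths $a^y\ell_{s,j}$ represent three copies of the configuration $(y,s)$. By (G4), a step of the machine does not change their endpoints.

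### 5.2 From $B^h$ to $B$ and Back

A *type* is a set $Z\subseteq\{1,\dots,k\}$ or the symbol $*$. Put

$$\zeta_Z=\mathsf{grid}\wedge\bigwedge_{i\in Z}\mathsf{zero}_i\wedge\bigwedge_{i\notin Z}\neg\mathsf{zero}_i,\qquad \zeta_*=\neg\mathsf{grid}.$$

These formulas are exhaustive. The following definitions are relative to a fixed type.

For a type $Z\ne*$, a *$Z$-run* is a run of the machine that is cut off when it is about to test a counter $i\notin Z$ whose value is 0. Let $\mathrm{end}(y,s)$ be the last configuration of the $Z$-run from $(y,s)$. By Lemma 5.1 it exists and is computable. The *cells* are

- the *grid points* $y\in\mathbb N^k$, and
- the *leaves* $(\gamma,j)$, where $\gamma$ is a value of $\mathrm{end}$ and $j\in\{0,1,2\}$, with $j\ne0$ if the state of $\gamma$ is *halt*.

Each cell $v$ has an *address* $w_v$. Put $w_y=a^y$ and $w_{(\gamma,j)}=a^y\ell_{s,j}$, where $(y,s)$ is chosen with $\mathrm{end}(y,s)=\gamma$ and $\|y\|$ minimal. The *root* is the grid point $0$. The type $*$ has just one cell. It is the root, counts as a leaf, and has address $\varepsilon$.

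We translate into the language of $B$, using variables $p_v$ for cells $v$ and *marker variables* $m_y$ for grid points $y$. The *value* $c_v$ of a flag $c$ at a cell $v$ is defined as follows. At a grid point $y$, the value of $\mathsf{grid}$ is $\top$, that of $\mathsf{mark}$ is $m_y$, and that of $\mathsf{zero}_i$ is $\top$ if $i\in Z$ and $y_i=0$. All other values are $\bot$.

The translation $tr_v$ commutes with $\top,\neg,\wedge$ and the diamonds of $B$. Its remaining clauses are

$$\begin{aligned}
tr_v(p)&=p_v, & tr_v(\langle c\rangle\theta)&=c_v\wedge tr_v(\theta),\\
tr_y(\langle a_i\rangle\theta)&=tr_{y+\mathbf 1_i}(\theta), & tr_v(\langle d\rangle\theta)&=tr_v(\theta)\quad\text{for leaves }v,\\
tr_y(\langle\ell_{s,j}\rangle\theta)&=tr_{(\gamma,j)}(\theta) & &\text{for }\gamma=\mathrm{end}(y,s).
\end{aligned}$$

If $j=0$ and $\gamma=(y^*,\mathit{halt})$, then $(\gamma,j)$ is not a cell, and the last clause is replaced by

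$$tr_y(\langle\ell_{s,0}\rangle\theta)=\bigl(m_{y^*}\wedge tr_{(\gamma,1)}(\theta)\bigr)\vee\bigl(\neg m_{y^*}\wedge tr_{(\gamma,2)}(\theta)\bigr). \tag{2}$$

We write $tr$ for the translation at the root. The reverse translation $rt$ is the substitution

$$p_v\mapsto\langle w_v\rangle p,\qquad m_y\mapsto\langle a^y\rangle\mathsf{mark}.$$

It maps $B$ into $B^h$. A *marking* $\mu$ substitutes $\top$ or $\bot$ for each marker variable.

**Lemma 5.2.** *For every type $Z$, including $*$:*

1. *If $\theta\in B^h$, then $tr(\theta)\mu\in B$ for all markings $\mu$.*
2. *$\zeta_Z\to(\theta\leftrightarrow rt(tr(\theta)))\in B^h$ for all $\theta$.*
3. *If $\alpha\mu\in B$ for all markings $\mu$, then there is a formula $\iota$, containing only marker variables of $\alpha$, such that $\iota\to\alpha\in B$ and $rt(\iota)\in B^h$. Its size is polynomial in $|\alpha|$.*

*Consequently, $\theta\in B^h$ iff $tr(\theta)\mu\in B$ for all types and markings.*

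*Proof.* (1) Fix $\mu$ and let $\Lambda=\{\theta\mid tr_v(\theta)\mu\in B\text{ for all cells }v\}$. Once $\mu$ is applied, (2) selects one of two leaves, so every move acts as a function on cells. Every flag has value $\top$ or $\bot$. Hence $\Lambda$ contains K and is closed under modus ponens and necessitation. It is closed under substitution, since $tr_v(\theta[\beta/p])\mu$ arises from $tr_v(\theta)\mu$ by substituting $tr_{v'}(\beta)\mu$ for each $p_{v'}$.

On formulas in the language of $B$, the translation only renames variables, so $B\subseteq\Lambda$. The axioms (G1)–(G3) hold by the definition of the translation. At leaves, (G4) and (G5) are trivial. At grid points, (G4) holds because $\mathrm{end}$ is constant along $Z$-runs, and (G5) holds by (2). Thus $B^h\subseteq\Lambda$.

(2) We reason in $B^h$ under the assumption $\zeta_Z$. By (G2) and (G3), $\langle w_v\rangle c\leftrightarrow rt(c_v)$ for every cell $v$ and flag $c$. Also, $w_vd\equiv w_v$ for leaves $v$, and $a^ya_i\equiv a^{y+\mathbf 1_i}$.

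By (G4), each step of a $Z$-run from $(y,s)$ to $(y',s')$ gives $a^y\ell_{s,j}\equiv a^{y'}\ell_{s',j}$. Hence $a^y\ell_{s,j}\equiv w_{(\gamma,j)}$ for $\gamma=\mathrm{end}(y,s)$, provided that $(\gamma,j)$ is a cell. In the situation of (2), axiom (G5) gives $a^y\ell_{s,0}\equiv w_{(\gamma,1)}$ under the assumption $rt(m_{y^*})$, and $a^y\ell_{s,0}\equiv w_{(\gamma,2)}$ under its negation.

We now prove, by induction on $\theta$, that for all cells $v$,

$$\zeta_Z\to(\langle w_v\rangle\theta\leftrightarrow rt(tr_v(\theta)))\in B^h.$$

Variables are immediate. The Boolean cases hold because moves are functions. Flags and moves are covered by the facts just established. For $\langle b\rangle$, use $w_vb\equiv bw_v$ and $\zeta_Z\to[b]\zeta_Z$, which follow from (G1). Taking $v$ to be the root gives the claim.

(3) Let $n$ be the modal depth of $\alpha$. Put $\Box^{\le0}\beta=\beta$ and $\Box^{\le i+1}\beta=\beta\wedge\bigwedge_b[b]\Box^{\le i}\beta$, and let

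$$\iota=\bigwedge_{m_y\in\mathrm{sig}(\alpha)}(\Box^{\le n}m_y\vee\Box^{\le n}\neg m_y).$$

At a world satisfying $\iota$, the formula $\alpha$ has the same truth value as one of the finitely many formulas $\alpha\mu$. So $\iota\wedge\bigwedge_\mu\alpha\mu\to\alpha$ is in K, and $\iota\to\alpha\in B$. By (G1), both $rt(m_y)$ and its negation are preserved along every $b$. Hence $rt(\iota)\in B^h$. ∎

**Proposition 5.3.** *The logic $B^h$ is consistent, and it is decidable if $B$ is. If $B$ has UIP, then so does $B^h$, and*

$$C_{B^h}\preceq\hat h+C_B,\qquad U_{B^h}\preceq\hat h+U_B.$$

*Proof.* The first sentence follows from the last assertion of Lemma 5.2.

Let $\varphi\to\psi\in B^h$. For each type $Z$, Lemma 5.2(1,3) provides a formula $\iota$ in marker variables with $rt(\iota)\in B^h$ and

$$tr(\varphi)\to(\iota\to tr(\psi))\in B.$$

Let $\chi_Z$ be a Craig interpolant for this implication. Applying $rt$ and Lemma 5.2(2), we find that $B^h$ contains $\zeta_Z\wedge\varphi\to rt(\chi_Z)$ and $\zeta_Z\wedge rt(\chi_Z)\to\psi$. Hence

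$$\chi=\bigvee_Z(\zeta_Z\wedge rt(\chi_Z))$$

is a Craig interpolant for $\varphi\to\psi$.

Given only $\varphi$ and $\sigma$, take instead for $\chi_Z$ a uniform interpolant of $tr(\varphi)$ that keeps the marker variables and all $p_v$ with $p\in\sigma$. The same argument applies to every $\psi$ with $\mathrm{sig}(\varphi)\cap\mathrm{sig}(\psi)\subseteq\sigma$. So $\chi$ is then a uniform $\sigma$-interpolant.

It remains to count. Translating formulas of size at most $n$ involves only the grid points with $\|y\|\le n$ and the leaves reached from them. These are $O(n^k)$ cells, with addresses of length at most $n+1$. So the instances for $B$ have polynomial size. By Lemma 5.1(2), every marker variable $m_y$ in them satisfies $\|y\|\le2n+3+\hat h(n+1)$. Therefore

$$|rt(\chi_Z)|\le|\chi_Z|+n^{O(1)}\,(1+\hat h(n+1)),$$

and the number of types is constant. ∎

### 5.3 Lower Bounds

Let $Z=\{1,\dots,k\}$, and define

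$$\begin{aligned}
\varphi_n&=\zeta_Z\wedge\langle a_1^n\rangle\bigl(\langle\ell_{\mathit{start},0}\rangle q\wedge\neg\langle\ell_{\mathit{start},1}\rangle q\bigr),\\
\psi_n&=\neg\langle a_1^n\rangle\bigl(\langle\ell_{\mathit{start},0}\rangle q'\wedge\neg\langle\ell_{\mathit{start},2}\rangle q'\bigr).
\end{aligned}$$

These formulas have size $O(n)$ and share no variables.

**Proposition 5.4.** *We have $\varphi_n\to\psi_n\in B^h$. There is a primitive recursive map $\chi\mapsto\chi^\circ$ into the variable-free formulas of the language of $B$ such that, for every $n$ and every Craig interpolant $\chi$ for $\varphi_n\to\psi_n$:*

1. *$|\chi|\ge h(n)$;*
2. *$\chi^\circ\in B$ if $h(n)=0$, and $\neg\chi^\circ\in B$ otherwise.*

*Proof.* Let $y^*=(n,h(n),0,\dots,0)$ and $\gamma=(y^*,\mathit{halt})$. For the type $Z$, Lemma 5.1(1) and (2) show that $tr(\varphi_n)$ and $tr(\neg\psi_n)$ are equivalent, respectively, to

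$$\neg m_{y^*}\wedge q_{(\gamma,2)}\wedge\neg q_{(\gamma,1)}\qquad\text{and}\qquad m_{y^*}\wedge q'_{(\gamma,1)}\wedge\neg q'_{(\gamma,2)}.$$

For every other type, $tr(\varphi_n)$ is equivalent to $\bot$. So $\varphi_n\to\psi_n\in B^h$ by Lemma 5.2.

A Craig interpolant $\chi$ is variable-free. Apply Lemma 5.2(1) to $\varphi_n\to\chi$ and $\chi\to\psi_n$, and substitute suitable truth values for the four variables displayed above. For every marking $\mu$ we obtain

$$tr(\chi)\mu\in B\ \text{ if }\mu(m_{y^*})=\bot,\qquad \neg tr(\chi)\mu\in B\ \text{ if }\mu(m_{y^*})=\top. \tag{3}$$

A variable-free formula has the same translation at all leaves. We may thus treat all leaves as one and omit the case distinction (2). This gives a formula $\chi'$ equivalent to $tr(\chi)$. It is computed from $\chi$ primitive recursively, without running the machine, and it contains $m_y$ only if $\|y\|\le|\chi|$.

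As $B$ is consistent, (3) forces $m_{y^*}$ to occur in $\chi'$. This proves Part 1. For Part 2, put $\chi^\circ=\chi'\mu$, where $\mu(m_y)=\top$ iff $y_2>0$. ∎

## 6 From Many Modalities to One or Two

Let $L$ be a consistent normal logic with modalities $0,\dots,r-1$, where $r\ge2$. Indices $i<r$ are taken modulo $r$. Put $I=\{0,\dots,r-1,\infty\}$.

For a frame $\mathfrak F=(X,R_0,\dots,R_{r-1})$, the unimodal frame $\mathfrak F^{\rm n}$ has worlds $x_j$, for $x\in X$ and $j\in I$. Its edges are, for $i<r$,

$$x_i\to x_{i-1},\qquad x_i\to y_i\ \text{ if }xR_iy,\qquad x_0\to x_\infty.$$

The *layer* $\{x_j\mid x\in X\}$ is defined by the variable-free formula $\lambda_j$, where

$$\lambda_\infty=\Box\bot,\qquad\lambda_0=\Diamond\lambda_\infty,\qquad\lambda_i=\Diamond\lambda_{i-1}\wedge\neg\lambda_{i-1}\quad(0<i<r).$$

For unimodal $\theta$ and $j\in I$ we define $\theta^{(j)}$ in the language of $L$. The translation commutes with the Boolean connectives, sends $p$ to a variable $p_j$, and satisfies

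$$(\Diamond\theta)^{(\infty)}=\bot,\qquad(\Diamond\theta)^{(i)}=\theta^{(i-1)}\vee\langle i\rangle\theta^{(i)}\quad(i<r),$$

with the additional disjunct $\theta^{(\infty)}$ if $i=0$. If $p_j$ holds at $x$ exactly when $p$ holds at $x_j$, then $x\models\theta^{(j)}$ iff $x_j\models\theta$. Put

$$L^{\rm n}=\{\theta\mid\theta^{(j)}\in L\text{ for all }j\in I\},\qquad L^{\rm q}=\{\theta\mid\theta^{(0)}\in L\}.$$

As in Lemma 5.2(1), $L^{\rm n}$ is a normal logic and $L^{\rm q}$ is a quasi-normal logic. Both are consistent. Moreover, $\theta\in L^{\rm q}$ iff $\lambda_0\to\theta\in L^{\rm n}$.

For the reverse direction, define for $j<r$

$$\rho\theta=\bigvee_{i<r}(\lambda_i\wedge\Diamond(\lambda_{i-1}\wedge\theta)),\qquad \mathrm{at}_j\theta=\bigvee_{t<r}\rho^t(\lambda_j\wedge\theta),\qquad \mathrm{at}_\infty\theta=\mathrm{at}_0\Diamond(\lambda_\infty\wedge\theta).$$

For $i<r$, the formula $\rho\theta$ holds at $x_i$ iff $\theta$ holds at $x_{i-1}$, and $\mathrm{at}_j\theta$ holds at $x_i$ iff $\theta$ holds at $x_j$. Let $\alpha\mapsto\alpha^\flat$ commute with the Boolean connectives and satisfy

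$$p_j^\flat=\mathrm{at}_jp,\qquad(\langle j\rangle\alpha)^\flat=\mathrm{at}_j\Diamond(\lambda_j\wedge\alpha^\flat).$$

Then $x_i\models\alpha^\flat$ iff $x\models\alpha$, and so

$$(\alpha^\flat)^{(i)}\leftrightarrow\alpha\in\mathrm K\qquad(i<r). \tag{4}$$

We write $\alpha^\natural$ for the result of first renaming each variable $p$ to $p_0$ and then applying $\flat$. All these translations run in polynomial time and increase dag-size by at most a constant factor.

We also need a *bimodal variant* $L^{\rm b}$. Delete the layer $\infty$, and add a modality $\blacklozenge$ interpreted as the identity relation on layer 0. Put $\lambda_0=\blacklozenge\top$ and $\lambda_\infty=\bot$. Let $(\blacklozenge\theta)^{(i)}$ be $\theta^{(0)}$ for $i=0$ and $\bot$ otherwise, drop the disjunct $\theta^{(\infty)}$, and put

$$L^{\rm b}=\{\theta\mid\theta^{(i)}\in L\text{ for all }i<r\}.$$

In this variant we allow $L$ to have further modalities $b$ that are *kept* unchanged. Such a $b$ leads from $x_i$ to $y_i$ whenever $xR_by$, and all translations commute with $\langle b\rangle$. Equation (4) still holds.

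**Proposition 6.1.** *Suppose that $L$ has UIP, and let $L'$ be $L^{\rm n}$, $L^{\rm q}$ or $L^{\rm b}$.*

1. *$L'$ has UIP. A Craig or uniform interpolant in $L'$ is obtained from at most $r$ interpolants of the same kind in $L$ and, in the case of $L^{\rm n}$, one in PL. Instances and solutions are translated in polynomial time and with linear increase in size.*
2. *If $\alpha\to\beta\in L$ and $\alpha,\beta$ share no variables, then $\lambda_0\wedge\alpha^\natural\to\beta^\natural\in L'$. If $\chi$ is a Craig interpolant for the latter implication, then $\chi^{(0)}$ is one for the former.*
3. *$L'$ is decidable if $L$ is.*
4. *If $L=\mathrm K\oplus\Sigma$, then each of $L^{\rm n}$ and $L^{\rm b}$ is axiomatised by $\{\neg\lambda_\infty\to\alpha^\natural\mid\alpha\in\Sigma\}$ together with a finite set that depends only on the language.*

*Proof.* (1) Consider $L^{\rm n}$. Given $\varphi\to\psi\in L^{\rm n}$, let $\chi_j$ be a Craig interpolant for $\varphi^{(j)}\to\psi^{(j)}$. Given $\varphi$ and $\sigma$, let $\chi_j$ instead be a uniform interpolant of $\varphi^{(j)}$ that keeps the indexed copies of the variables in $\sigma$. For $j<r$ we take $\chi_j$ in $L$. For $j=\infty$ the translations are propositional and $L$ is consistent, so we take $\chi_\infty$ in PL.

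Obtain $\bar\chi_\infty$ by renaming each $p_\infty$ to $p$, and put

$$\chi=(\lambda_\infty\wedge\bar\chi_\infty)\vee\bigvee_{i<r}(\lambda_i\wedge\chi_i^\flat).$$

By (4), $\chi^{(j)}$ is equivalent to $\chi_j$ for every $j\in I$. By the definition of $L^{\rm n}$, the formula $\chi$ is therefore the required interpolant. For $L^{\rm b}$ omit the first disjunct, and for $L^{\rm q}$ take $\chi_0^\flat$.

Part 2 follows from (4), and Part 3 from the definitions. Part 4 is proved in Appendix B. ∎

## 7 Proofs of the Main Theorems

**Proof of Theorem 1.1.** We may assume that $L$ is consistent. Form $(L^+)^{\rm b}$, keeping the modalities of $L$. This logic has two new modalities, and it has the required interpolants by Propositions 4.2 and 6.1(1).

If $\theta$ is in the language of $L$, then each $\theta^{(i)}$ is a renaming of $\theta$. So $(L^+)^{\rm b}$ is a conservative extension of $L$ by Proposition 4.3. For $\alpha\in L$, the formula $\alpha^\natural$ is a substitution instance of $\alpha$. Proposition 6.1(4) therefore gives $(L^+)^{\rm b}=L\oplus\Delta$, for a finite $\Delta$ that depends only on the language. ∎

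From now on let $Q=\mathrm{PL}^+$. This logic is consistent and finitely axiomatisable, it has UIP, and $U_Q(n)=O(n)$.

**Proof of Theorem 1.2.** For Part 1, let $L=(\mathrm{PL}^f)^{\rm n}$. By Propositions 5.3 and 6.1, it is decidable and finitely axiomatisable, has UIP, and satisfies the upper bounds. By Propositions 5.4(1) and 6.1(2), $f\preceq C_L\le U_L$. Lemma 3.1 supplies the propositional lower bounds.

For Part 2, let $L$ be $(Q^f)^{\rm b}$ or $(Q^f)^{\rm q}$. The same propositions give UIP, finite axiomatisability of the first logic, and $f\preceq C_L\le U_L\preceq f+U_Q\preceq f$. ∎

**Proof of Theorem 1.3.** By Proposition 4.3, $Q$ has a frame with finite, computable successor sets. So the truth value $\mathrm{ev}(\beta)$ of a variable-free formula $\beta$ at a fixed world of this frame is computable. The functions that are primitive recursive in $\mathrm{ev}$ form a uniformly computable family. By diagonalisation, there is a computable $h:\mathbb N\to\{0,1\}$ outside this family.

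Let $L$ be $(Q^h)^{\rm q}$, $(Q^h)^{\rm b}$ or $(\mathrm{PL}^h)^{\rm n}$. Suppose that a primitive recursive function computes Craig interpolants in $L$. Let $\chi_n$ be its output on $\lambda_0\wedge\varphi_n^\natural\to\psi_n^\natural$. By Propositions 6.1(2) and 5.4(2),

$$h(n)=0\quad\text{iff}\quad\mathrm{ev}\bigl((\chi_n^{(0)})^\circ\bigr)=\text{true}.$$

This contradicts the choice of $h$. As $L$ has UIP, strongest implicates provide Craig interpolants, so they cannot be computed primitive recursively either. In particular, neither problem reduces to propositional interpolation.

(1) Since $\hat h\le1$, the logics $(Q^h)^{\rm q}$ and $(Q^h)^{\rm b}$ have polynomial-size uniform interpolants by Propositions 5.3 and 6.1(1).

(2) If $U_{\rm PL}$ is exponential, then so is $U_L$ for every consistent normal unimodal $L$, by Lemma 3.1. The inconsistent logic has a trivial reduction. Conversely, $L=(\mathrm{PL}^h)^{\rm n}$ has no reduction and satisfies $U_L\preceq U_{\rm PL}$. So (D$_U$) for this one logic implies that $U_{\rm PL}$ is exponential. The argument for (D$_C$) is the same.

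(3) The logic $(\mathrm{PL}^h)^{\rm n}$ is decidable and finitely axiomatisable and has UIP. This gives the first claim.

For the second, let $P$ be $U_{\rm PL}$ or $C_{\rm PL}$, and assume that $P$ is not exponential. By Theorem 1.2(1), it suffices to find a computable non-decreasing $f$ such that $f\not\preceq P$ and $f+P$ is not exponential.

The function $P$ is computable and $2^n\not\preceq P$. So we can compute a sequence $2\le n_1<n_2<\cdots$ such that

$$n_{i+1}>n_i^{\,i}\qquad\text{and}\qquad N_i^{\,i(i+1)}<2^{n_i},\quad\text{where }N_i=n_i+P(n_i^{\,i}).$$

Put $f(n)=N_i^{\,i}$ for $n_i\le n<n_{i+1}$, and $f(n)=0$ for $n<n_1$. Fix $d\ge1$ and let $i>d$. Then $f(n_i)>(n_i+P(n_i^d))^d$, which shows that $f\not\preceq P$. Moreover,

$$\bigl(n_i+f(n_i^d)+P(n_i^d)\bigr)^d\le(N_i^{\,i}+N_i)^d\le N_i^{\,i(i+1)}<2^{n_i},$$

which shows that $f+P$ is not exponential. ∎

We record three further consequences of the constructions.

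**Remark 7.1 (no effective classification).** Let $f(n)=2^n$ if a given Turing machine halts within $n$ steps, and $f(n)=0$ otherwise. The axioms of $(Q^f)^{\rm b}$ can be computed from the machine. Hence it is undecidable whether a finitely axiomatised normal bimodal logic has polynomial or exponential interpolants, even given that it has UIP and that one of the two is the case.

**Remark 7.2 (growth of frames).** The lower bounds of [5] use frames with exponentially many worlds near the root. In general, growth does not determine interpolant size. The frames of $(\mathrm{PL}^f)^{\rm n}$ have polynomial growth, however large $f$ is. The normal unimodal logic $L=Q^{\rm n}$ has frames of unbounded branching, and yet $U_L\asymp U_{\rm PL}$.

**Remark 7.3 (a decidable example).** In $\mathfrak F^+$, the formula $\chi$ of Proposition 4.2 holds at $x$ iff $\varphi$ can be made true at $x$ by changing the values of the forgotten variables. One direction is the validity of $\varphi\to\chi$. For the other, $\chi$ provides $s$ with $x\cdot s\models\varphi_1^*$, and by (1) we can interpret $q$ as $\{y\mid y\cdot s\models\mathsf{In}\}$. With the translations of Section 6, the quasi-normal unimodal logic of a pointed frame $((\mathfrak F^+)^{\rm n},x_0)$ therefore has linear-size uniform interpolants. For finite $\mathfrak F$ this logic is decidable, by Proposition 4.3.

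## 8 Conclusion

Up to polynomials, we have determined which computable functions are interpolant sizes of modal logics. For consistent normal unimodal logics, they are the non-decreasing functions above the propositional size. For quasi-normal logics, or with two modalities, all non-decreasing functions occur. Thus the general transfer of propositional lower bounds depends on Makinson's theorem, and a useful dichotomy needs assumptions beyond finite axiomatisability and UIP.

Our logics were built for this purpose and have no master modality. It would be interesting to know which sizes occur in logics that have one. We also do not know whether a consistent *decidable normal* bimodal logic can have polynomial-size uniform interpolants. Finally, Example 4.4 leaves open exactly which Kripke incomplete logics have conservative extensions with UIP.

## A Proofs for Section 5

**Proof of Lemma 5.1.** Fix a program for $h$. Let $\tau(n,m,t)$ be 0 if the program does not stop on input $n$ within $t$ steps, 1 if it does so with output greater than $m$, and 2 otherwise. The function $\tau$ is primitive recursive, and is therefore computed by a loop program [13].

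Compile this program into a routine with its own *work counters*. Give each loop a private counter that is set on entry and is otherwise only decremented by the loop control. By induction on the program, the routine reaches its exit from every configuration, whether or not that configuration occurs in an intended run.

The machine has six further counters $N,M,T,N',M',T'$, of which $N$ and $M$ are counters 1 and 2. It repeats the following *round*, whose first state is *start*.

1. Clear the work counters.
2. For each $X\in\{N,M,T\}$: transfer the content of $X'$ to $X$; transfer $X$ to $X'$ while incrementing the corresponding input counter of the routine; transfer $X'$ back to $X$.
3. Run the routine.
4. If the result is 0, increment $T$. If it is 1, increment $M$. In both cases begin a new round. Otherwise clear all counters except $N$ and $M$, and halt.

A complete round evaluates $\tau$ correctly on the sums $N+N'$, $M+M'$ and $T+T'$, and changes these sums only in Step 4. This gives Part 1.

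Now start in an arbitrary $(y,s)$. If $s$ is *halt* or belongs to the final clearing, then the counters only decrease and we are done. Otherwise the first round, which may be incomplete, terminates. A transfer preserves $X+X'$, except that starting between a decrement and its matching increment can add 1. So after the first round,

$$N+N'\le\|y\|+1\qquad\text{and}\qquad M+M'\le\|y\|+2.$$

All later rounds are complete. They keep $n=N+N'$ fixed, increment $T$ only finitely often, and increment $M$ only while $M+M'<h(n)$. Hence the machine halts. At that point $N\le\|y\|+1$, $M\le\max(\|y\|+2,\hat h(\|y\|+1))$, and all other counters are zero. This gives Part 2. ∎

## B Proofs for Section 6

**Proof of Proposition 6.1(4).** We first treat $L=\mathrm K$. The logic $\mathrm K^{\rm n}$ is the logic of all frames $\mathfrak F^{\rm n}$. It contains the following formulas, for $i<r$:

- the formula stating that exactly one $\lambda_j$, $j\in I$, holds;
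- $\lambda_i\to\Box(\lambda_i\vee\lambda_{i-1}\vee\lambda_\infty)$;
- $\lambda_i\to\Diamond\lambda_{i-1}$ and $\lambda_i\wedge\Diamond(\lambda_{i-1}\wedge p)\to\Box(\lambda_{i-1}\to p)$;
- $\Diamond(\lambda_\infty\wedge p)\to\Box(\lambda_\infty\to p)$;
- $\neg\lambda_\infty\to(\rho^rp\leftrightarrow p)$.

These are equivalent to conjunctions of Sahlqvist formulas, so they axiomatise a Kripke complete logic. Let $\mathfrak G$ be a frame for them. Each world in a layer $i<r$ has a unique successor in layer $i-1$. This defines a permutation $\rho$ of the worlds outside layer $\infty$, with $\rho^r$ the identity.

Let $X$ be layer 0. Define $\mathfrak F$ on $X$ by putting $xR_iy$ iff there is an edge from $\rho^{-i}(x)$ to $\rho^{-i}(y)$. Map $x_i$ to $\rho^{-i}(x)$, and $x_\infty$ to the unique successor of $x$ in layer $\infty$. This is a bounded morphism from $\mathfrak F^{\rm n}$ to $\mathfrak G$. Every world outside its image has no successors, and so validates the same formulas as a world $x_\infty$. Thus $\mathfrak G$ validates $\mathrm K^{\rm n}$, and the list axiomatises $\mathrm K^{\rm n}$.

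For $\mathrm K^{\rm b}$, add $\blacklozenge p\to p$ and, for each kept modality $b$, the axioms $\lambda_i\to[b]\lambda_i$ and $\langle b\rangle\rho p\leftrightarrow\rho\langle b\rangle p$. The same map is then an isomorphism.

Now let $L=\mathrm K\oplus\Sigma$, and put

$$L'=\mathrm K^{\rm n}\oplus\{\neg\lambda_\infty\to\alpha^\natural\mid\alpha\in\Sigma\}.$$

By (4), $L'\subseteq L^{\rm n}$. For the converse, consider $\Lambda=\{\alpha\mid\neg\lambda_\infty\to\alpha^\natural\in L'\}$. It contains K and $\Sigma$ and is closed under modus ponens. It is closed under substitution, because

$$\neg\lambda_\infty\to\bigl((\alpha[\beta/p])^\natural\leftrightarrow\alpha^\natural[\beta^\natural/p]\bigr)$$

is valid in all frames $\mathfrak F^{\rm n}$. It is closed under necessitation, because $\alpha\in\Lambda$ gives $\Box(\lambda_j\to\alpha^\natural)\in L'$ for $j<r$, and $\mathrm{at}_j\bot$ is equivalent to $\bot$. Hence $L\subseteq\Lambda$.

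Let $\theta\in L^{\rm n}$ and $i<r$. Then $\theta^{(i)}\in\Lambda$. Substituting $\mathrm{at}_jp$ for each $p_j$ in $(\theta^{(i)})^\natural$ gives a formula that is equivalent to $\theta$ on layer $i$ of every frame $\mathfrak F^{\rm n}$. So $\lambda_i\to\theta\in L'$. Since $L$ is consistent, $\theta^{(\infty)}$ is a tautology, and so $\lambda_\infty\to\theta\in\mathrm K^{\rm n}$. Together these give $\theta\in L'$.

The argument for $L^{\rm b}$ is the same, without the layer $\infty$. Necessitation for a kept modality is immediate, since $\natural$ commutes with it. ∎
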